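# Speed, acceleration and lifetime of the travelling pattern formed by a parametrically driven Akhmediev breather

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an Akhmediev breather with small parameter $\xi$ becomes a travelling pattern under parametric forcing $f_0e^{iqx}$ of size $\xi^2$, a phenomenon previously known only from simulations. Without damping, the pattern persists for times of order $\xi^{-6}$, whereas the undriven breather decays on the scale $\xi^{-1}$. Its mean speed is given by an explicit increasing function of $|f_0|$. With damping $\beta$ of size $\xi^3$, the pattern weakens and accelerates according to the law $2\sqrt{1-e^{-2\beta t}}$, until a resonance is met at speed $\sqrt5-1$. In both cases the velocity is inversely proportional to the square of the modulation depth. The undamped pattern also survives weak additive and multiplicative noise with high probability.

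## 1. Introduction

The one-dimensional nonlinear Schrödinger equation (NLSE) is the basic envelope model of optics and water waves, and it is integrable [1]. Its plane wave is modulationally unstable, and the Akhmediev breather (AB) describes one cycle of that instability exactly [2]. Near the instability threshold, Janssen derived an amplitude equation for the modulation by a multiple-scale expansion [3]. Rigorous stability results are available for small periodic travelling waves [4] and for linearly stable plane waves [5].

Physical systems also lose energy. Linear loss eventually arrests the instability [6], and it changes the recurrence of breathers in a way computed by Coppini, Grinevich and Santini [7]. Antonelli and Shakarov proved that the family of cnoidal waves is stable under weak loss, within a symmetry class [8].

Parametric driving can compensate for loss. It supports standing solitons [9] and, in the undamped equation, travelling ones [10]. The standing solitons are known to be stable under multiplicative noise [11]. All these states are locked in phase to the drive.

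Dileep and Murugesh [12] found a different state by driving a small AB at its own wave number. In their simulations the profile travels with nearly constant amplitude, in the direction opposite to the sign of $f_0$, at a speed that grows with $|f_0|$. Damping lowers its amplitude but raises its speed, and weak noise does not destroy it. To our knowledge, no proof of this behaviour and no formula for the speed has been given.

Here we supply both, for the full equation and the actual breather data. We also find the one drive strength at which the amplitude is asymptotically constant, and the resonance at which the acceleration law ends. We use the coordinates of Faou, Gauckler and Lubich [5] and a Birkhoff normal form in the spirit of [13]. The main differences from [5] are that the plane wave sits at its instability threshold, is driven, and drifts under damping.

## 2. Small Akhmediev breathers under a parametric drive

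We study

$$i\psi_t+\psi_{xx}+2|\psi|^2\psi=f_0e^{iqx}\bar\psi-i\beta\psi,\qquad q=2\sqrt{1-\xi^2},\tag{1}$$

with period $2\pi/q$ in $x$. The AB profile is

$$\psi_0=1+\xi\,\frac{2\cos qx-2\xi}{1-\xi\cos qx}=q-1+q\sum_{j\ne0}\Big(\frac{1-\sqrt{1-\xi^2}}{\xi}\Big)^{|j|}e^{ijqx}.\tag{2}$$

The mean of $\psi_0^2$ is $1$. Fix $\lambda\neq0$ and $b\ge0$, and put

$$f_0=8\lambda\xi^2,\qquad \beta=2b\xi^3 .$$

The basic runs of [12] correspond to $\xi=0.1$, $\lambda=0.625$ and $b=0$ or $0.05$. We allow any smooth periodic initial datum with

$$\|\psi(\cdot,0)-\psi_0\|_{H^1}\le\sigma:=\delta\xi^2,\qquad \xi\le\delta\le\delta_0,\tag{3}$$

where $\delta_0$ is a small constant. Constants never depend on $\xi$, $\delta$, $t$ or the datum. We write $a\asymp a'$ when $a/a'$ lies between two positive constants.

We shall construct a depth $A(t)>0$ and a position $X(t)$ such that

$$e^{2\beta t}|\psi|^2=1+A(t)\cos q\big(x-X(t)\big)+O(\xi^2)\quad\text{in }H^1,\tag{4}$$

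$$A^2\,\frac{dX}{dt}=-4f_0\xi\,\big(1+O(\delta)\big).\tag{5}$$

The depth will always be at least of order $\xi^{3/2}$, so the cosine dominates the error in (4). The early evolution is governed by

$$\frac{d^2Z}{d\tau^2}=\big(1-b\tau-2|Z|^2\big)Z,\qquad Z(0)=1,\quad \frac{dZ}{d\tau}(0)=i\lambda,\qquad\tau=q^2\xi t.\tag{6}$$

For $b=0$ this is a near-threshold equation of the kind found in [3]. For $b>0$ it is a complex Painlevé II equation, familiar from slow passage through bifurcations [14]. The drive enters only through the initial velocity, which gives $Z$ the conserved angular momentum $\operatorname{Im}(\bar Z\,dZ/d\tau)=\lambda$. This is the origin of (5).

### 2.1. Reduction to an amplitude equation

Set $y=qx$, $s=q^2t$ and $\psi=e^{-\beta t}v$. A prime denotes $d/ds$, brackets $\langle\cdot\rangle$ denote the mean over $y$, and a subscript $j$ denotes a Fourier coefficient. Equation (1) becomes $iv'=\delta H/\delta\bar v$, with

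$$H=\langle|v_y|^2\rangle-\frac g4\langle|v|^4\rangle+\varepsilon\operatorname{Re}\langle e^{iy}\bar v^2\rangle,\qquad g=\frac{e^{-2\gamma s}}{1-\xi^2},\quad\varepsilon=\frac{f_0}{q^2},\quad\gamma=\frac\beta{q^2}.$$

Smooth solutions are global, by the usual mass and energy estimates. Let $M=\langle|v|^2\rangle$ and $P=\sum j|v_j|^2$. Since $H$ is invariant under $v(y)\mapsto e^{i\alpha/2}v(y-\alpha)$, the quantity

$$Q=P-M/2$$

is conserved, even with damping.

As in [5], write $v=e^{i\theta}(a+w)$, where $\langle w\rangle=0$, $a=\sqrt{M-m}$ and $m=\langle|w|^2\rangle$. These coordinates are canonical:

$$\theta'=-\partial_MH,\qquad M'=\partial_\theta H,\qquad iw_j'=\partial H/\partial\bar w_j .$$

Put $w=p+ih$ with $p,h$ real, $N=gM$ and $d=\varepsilon e^{-2i\theta}$. Then

$$\begin{aligned}H={}&-\frac{gM^2}4+\langle|w_y|^2\rangle-N\langle p^2\rangle-ga\langle p|w|^2\rangle+gm\langle p^2\rangle\\&-\frac g4\big(\langle|w|^4\rangle-m^2\big)+\operatorname{Re}\Big(d\,\big(2a\bar w_1+\langle e^{iy}\bar w^2\rangle\big)\Big).\end{aligned}\tag{7}$$

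We work with $0.6\le N\le1.1$. Define $z=p_1$, $k=h_1$ and

$$r_j=u_jp_j+ih_j/u_j,\qquad u_j=(1-N/j^2)^{1/4},\qquad|j|\ge2.$$

This rescaling is the time-one flow of a multiple of $\sum\log u_j\operatorname{Re}(p_j\bar h_j)$. It is therefore canonical once $\theta$ is shifted by the corresponding quadratic form in $r$, which has bounded coefficients. The quadratic terms of (7) without $d$ become

$$H_2=2|k|^2+2(1-N)|z|^2+\sum_{|j|\ge2}\Omega_j|r_j|^2,\qquad\Omega_j=|j|\sqrt{j^2-N}.$$

Hamilton's equations for the first harmonic are $z'=\frac12\partial_{\bar k}H$ and $k'=-\frac12\partial_{\bar z}H$. Also,

$$P=-4J+\sum j|r_j|^2,\qquad J=\operatorname{Im}(\bar zk).$$

We use the sizes $\|r\|^2=\sum j^2|r_j|^2$ and $\rho=|\varepsilon|+|z|+|k|+\|r\|$.

We expand in the following *letters*, treating the drive as one more mode.

| letter | wave number | frequency |
|---|---|---|
| $d$ | $1$ | $N$ |
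| $z,\ k$ | $1$ | $\pm\Omega_1=\pm\sqrt{1-N}$ |
| $r_j$ | $j$ | $\Omega_j$ |

Conjugate letters have the opposite wave number and frequency. Only monomials of total wave number zero occur. The *divisors* of a monomial are the sums of the frequencies of its letters, with every choice of the signs $\pm$.

Call a real polynomial in such monomials *admissible* if its coefficients are smooth in $(M,g)$ and are bounded, together with each derivative, uniformly over the monomials. We need two properties.

* By Young's inequality and $H^1\subset\ell^1$, an admissible polynomial has a smooth Hamiltonian vector field in $H^1$. In bounding that field, each letter left after differentiation contributes its own size $|\varepsilon|$, $|z|$, $|k|$ or $\|r\|$.
* Poisson brackets of admissible polynomials are admissible, because the wave-number rule fixes the contracted index. For degrees $n$ and $n'$, the $w$-part of the bracket has degree $n+n'-2$ and the $(M,\theta)$-part has degree $n+n'$.

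A *remainder of order $D$* is a smooth function that is $O(\rho^{D+1})$ and has vector field $O(\rho^D)$. By Taylor expansion of (7), $H$ is the sum of $-gM^2/4+H_2$, the coupling $2\sqrt M\operatorname{Re}(d\bar w_1)$, admissible terms of degrees $3,\dots,D$, and such a remainder.

**Lemma 1.** *Let $D\ge4$, and let $I\subset[0.6,1.1]$ be a compact interval on which $\Lambda=N^2+N-1$ does not vanish. Let $\mathcal M$ be a set of monomials of degrees $3,\dots,D$, closed under conjugation and under exchanging $z$ with $k$ in any factor. Suppose their divisors are bounded away from zero uniformly on $I$.*

*For small $\rho$, $M$ near $1$, and $N$ in a compact subset of the interior of $I$, there is a canonical map $\Phi_g$ that preserves $Q$ and satisfies*

$$H\circ\Phi_g=-gM^2/4+a_0(M,g)\varepsilon^2+H_2+\mathcal P+\mathcal R.\tag{8}$$

*Here $\mathcal P$ is admissible, has degrees $3,\dots,D$ and contains no monomial of $\mathcal M$, and $\mathcal R$ is a remainder of order $D$. The map and its inverse have bounded derivatives. Marking the old variables by $\circ$, we have*

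$$\begin{aligned}z^\circ&=z+\frac{(N+1)\sqrt M}{2\Lambda}d+O(\rho\|r\|+\rho^3),&k^\circ&=k-\frac{i\sqrt M}{2\Lambda}d+O(\rho\|r\|+\rho^3),\\ r^\circ&=r+W(z,k,d)+O(\rho\|r\|+\rho^3),&M^\circ&=M+O(|\varepsilon|\rho),\quad\theta^\circ=\theta+O(\rho^2),\end{aligned}\tag{9}$$

*where $W$ is quadratic and supported on $j=\pm2$.*

*Proof.* Let $\mathcal L$ denote differentiation along the linear flow

$$d'=-iNd,\qquad z'=k,\qquad k'=(N-1)z,\qquad r_j'=-i\Omega_jr_j .$$

If $\chi$ is admissible of degree $n$, then $\{-gM^2/4+H_2,\chi\}$ equals $-\mathcal L\chi$ plus an admissible term of degree $n+2$. This uses the fact that all $N$-derivatives of $\Omega_j$ are bounded uniformly in $|j|\ge2$.

Group together the monomials that differ only by exchanges of $z$ and $k$. Each group spans an $\mathcal L$-invariant space of dimension at most $2^D$. On this space $\mathcal L$ is a scalar plus a uniformly bounded matrix, and its eigenvalues are $-i$ times the divisors. By Schur triangularisation, a lower bound on the divisors bounds $\mathcal L^{-1}$, even at $N=1$, where $\mathcal L$ is not diagonalisable. The $N$-derivatives of $\mathcal L^{-1}$ are then bounded too. Thus $\mathcal L\chi=F$ has an admissible solution whenever $F$ is admissible and its divisors are bounded below.

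First take $F=2\sqrt M\operatorname{Re}(d\bar w_1)$. Its divisors are $\pm N\pm\Omega_1$, and $N^2-\Omega_1^2=\Lambda\neq0$. The time-one flow of $\chi$ removes $F$ and leaves a term $a_0|d|^2$ in degree two. To leading order it translates $(z,k)$ by the solution proportional to $d$ of

$$z'=k-\tfrac i2\sqrt M\,d,\qquad k'=(N-1)z-\tfrac12\sqrt M\,d,\qquad d'=-iNd.\tag{10}$$

Solving (10) gives the coefficients in (9).

Next, for $n=3,\dots,D$, take $F$ to be the part of degree $n$ supported on $\mathcal M$. The corresponding flow removes $F$ and otherwise changes only higher degrees.

At each step we apply Taylor's formula along the flow. Finitely many brackets suffice to exceed degree $D$. In the first step this is because every bracket either raises the degree or replaces a letter $z$ or $k$ by $d$ (or likewise for conjugates). The flows have bounded derivatives and change $\rho$ by a bounded factor. Hence they carry remainders to remainders, and the integral term in Taylor's formula is a remainder.

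Every $\chi$ commutes with $Q$, by the wave-number rule. The same rule shows that two letters other than $r$ can feed only the modes $\pm2$. This gives the remaining assertions of (9). ∎

The low-order terms are never resonant. For $|j|\ge2$ we have $j^2-0.6\le\Omega_j\le j^2$, and letters of wave number $\pm1$ have frequency at most $1.1$ in modulus. A cubic monomial has wave numbers of moduli $j$, $j'$ and $j+j'$, so its divisors have modulus at least

$$2jj'-0.8\ge1.2 .$$

A quartic monomial with exactly one letter $r$ has $|j|=3$ in that letter, so its divisors have modulus at least $8.4-3.3$. **From now on $\mathcal M$ contains both of these classes**, and unmarked variables are the new ones. Let $G(z,k;M,g)$ be the quartic part of $\mathcal P$ that involves only $z$, $k$ and their conjugates.

**Lemma 2.** *In the new variables,*

$$z'=k+\tfrac12G_{\bar k}+e_1,\qquad k'=(N-1)z-\tfrac12G_{\bar z}+e_2,\qquad r_j'=-i\Omega_jr_j+F_j,\tag{11}$$

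*where*

$$\begin{aligned}|e_1|+|e_2|&\lesssim|\varepsilon|\rho^2+\rho\|r\|^2+\rho^4+\gamma(|\varepsilon|+\rho^2),\\ \|F\|&\lesssim(\rho^2+\gamma)\|r\|+\rho^4+\gamma\rho^2 .\end{aligned}\tag{12}$$

*Moreover $G(z,0;1,1)=2|z|^4$, and data satisfying (3) have*

$$z(0)=\xi+O(\xi^2),\qquad k(0)=i\lambda\xi^2+O(\sigma),\qquad\|r(0)\|+|M(0)-1|=O(\sigma).\tag{13}$$

*Proof.* There are no cubic terms in (8). Every quartic term outside $G$ either contains two or more letters $r$, or contains no $r$ and at least one $d$ or $\bar d$. This gives the terms of (12) without $\gamma$.

The coordinates depend on time through $g$, and $g'=-2\gamma g$. By their construction, their $g$-derivative has $(z,k)$-part $O(|\varepsilon|+\rho^2)$ and $r$-part $O(\|r\|+\rho^2)$. This gives the other terms.

To find $G$, take $\varepsilon=0$, $M=g=1$ and $k=r=0$. The $w$-gradient of (8) is then $O(|z|^3)$, and hence so is that of (7) at the image point. There the first harmonic of $p$ is $z+O(|z|^3)$, the second harmonics $p_2,h_2$ are $O(|z|^2)$, and everything else in $w$ is $O(|z|^3)$. Substitution in (7) gives

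$$H=-\tfrac14+6|p_2|^2+8|h_2|^2-6\operatorname{Re}(z^2\bar p_2)+\tfrac72|z|^4+O(|z|^5).$$

The gradient condition forces $p_2=z^2/2$ and $h_2=0$, up to $O(|z|^3)$. This identifies $W(z,0,0)$, and it gives $G=(\frac32-3+\frac72)|z|^4=2|z|^4$.

By (2) and (3), the initial datum has $p_1=\xi$, $p_2=\xi^2/2$, $M^\circ=1$, and all other coordinates zero, up to $O(\sigma)$. Insert this in (9). The second harmonic cancels against $W$, up to $O(\sigma)$. Since $\Lambda=1+O(\xi^2)$, we get $k(0)=i\varepsilon/2+O(\sigma)$, and $\varepsilon=2\lambda\xi^2+O(\xi^4)$. This proves (13). ∎

We now define

$$A=4|z|,\qquad X=-q^{-1}\arg z .$$

From $|v|^2=M^\circ+2ap+|w|^2-m$ and (9), together with (11), we obtain

$$\begin{aligned}|v|^2&=1+A\cos q(x-X)+O\big(|M-1|+|\varepsilon|+\rho^2+\|r\|\big),\\ A^2\frac{dX}{dt}&=-16q\big(J+O(\rho^4+\rho|e_1|)\big).\end{aligned}\tag{14}$$

Thus (4) and (5) hold as long as

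$$\rho\lesssim\xi,\qquad\|r\|+|M-1|\lesssim\sigma,\qquad J=\lambda\xi^3\big(1+O(\delta)\big).\tag{15}$$

Finally, put $Z_\xi=z/\xi$, $Y_\xi=k/\xi^2$ and $\tau=\xi s$. Suppose that $Z_\xi$, $Y_\xi$ and $b\tau$ are bounded and that $\|r\|+|M-1|\lesssim\sigma$. Then $N-1=\xi^2(1-b\tau+O(\delta))$, and Lemma 2 gives

$$\frac{dZ_\xi}{d\tau}=Y_\xi+O(\delta),\qquad\frac{dY_\xi}{d\tau}=\big(1-b\tau-2|Z_\xi|^2\big)Z_\xi+O(\delta).\tag{16}$$

The initial values are $(1,i\lambda)+O(\delta)$.

### 2.2. The undamped case

For $l>0$, put $U=l\cos^2\varphi+\sin^2\varphi$ and

$$\nu(l)=\int_0^{\pi/2}\sqrt{\frac U{1+U}}\,d\varphi\ \Big/\int_0^{\pi/2}\frac{d\varphi}{\sqrt{U(1+U)}}.\tag{17}$$

The numerator increases with $l$ and the denominator decreases. Hence $\nu$ is strictly increasing, and $\nu(1)=1$.

**Theorem 1.** *Let $\beta=0$ and $l=|\lambda|$. There are constants $\delta_0,c_0,C>0$, depending only on $\lambda$, such that for data satisfying (3) and*

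$$0\le t\le c_0\,\delta^{-2}\xi^{-4},$$

*the laws (4) and (5) hold, together with the following.*

*(a) The ratio $A/(4\xi)$ stays within $C\delta^{1/2}$ of the interval with end points $1$ and $\sqrt l$. It comes that close to each end point in every time interval of length $C/\xi$.*

*(b) The position satisfies*
$$X(t)=-\operatorname{sgn}(f_0)\,2\xi\,\nu(l)\,t\,\big(1+O(\delta^{1/2})\big)+O(1).$$

For the exact breather we may take $\delta=\xi$, which gives times of order $\xi^{-6}$. By (a), the depth is constant to leading order if and only if $|f_0|=8\xi^2$. The speed is then $2\xi$.

*Proof.* **Step 1: higher resonances.** Take $D=12$, and consider monomials with at most three letters $r$. At $N=1$ such a monomial has the single divisor

$$\Delta=n+\sum\pm\Omega_{j}(1),\qquad\Omega_j(1)=|j|\sqrt{j^2-1}=j^2-\tfrac12+O(j^{-2}).$$

Here $n$ is the number of letters $d$ minus the number of letters $\bar d$.

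For $|j|\ge2$, the integer $j^2-1$ is not a square. Square roots of distinct squarefree integers are linearly independent over $\mathbb Q$ [15]. So a signed sum of the $\Omega_j(1)$ is either zero or irrational. In particular, $\Delta=0$ forces both $n=0$ and $\sum\pm\Omega_j(1)=0$.

The nonzero values of $\Delta$ are bounded away from zero. Suppose instead that a sequence of them tends to zero. Pass to a subsequence in which $n$ and the signs are fixed, and each $|j|$ is either fixed or tends to infinity. The fixed terms must sum to an element of $\frac12\mathbb Z$, hence to zero. There are four cases.

* With no divergent index, $\Delta$ is a nonzero constant.
* With one, $|\Delta|\to\infty$.
* With two, the signs must be opposite, and eventually $j^2-j'^2=\pm n$. This forces $|j|=|j'|$ and $n=0$, so $\Delta=0$.
* With three, $\Delta$ approaches $\mathbb Z+\frac12$.

Each case is a contradiction.

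Changing $N$ moves these divisors by $O(|N-1|^{1/2})$, uniformly. We may therefore apply Lemma 1 on a small interval around $1$, with $\mathcal M$ consisting of all these monomials of degree at least three that have $\Delta\ne0$. The surviving monomials with at most three letters $r$ are independent of $\theta$, and they commute with

$$\mathcal E=\sum_{|j|\ge2}\Omega_j(1)|r_j|^2\asymp\|r\|^2 .$$

**Step 2: four almost conserved quantities.** For a large constant $B$, work up to the first time at which one of the bounds

$$|z|\le B\xi,\qquad|k|\le B\xi^2,\qquad\|r\|\le B\sigma,\qquad|M-1|\le B\sigma\tag{18}$$

becomes an equality. Since $\sigma\ge\xi^3$, Step 1 gives

$$|M'|+|\mathcal E'|\lesssim\|r\|^4+\rho^{12}\lesssim\sigma^4 .$$

Set $\tilde H=H\circ\Phi_g+gM^2/4-a_0\varepsilon^2$. Conservation of $H$ and $Q$ gives $|\tilde H'|+|P'|\lesssim\sigma^4$.

If $c_0$ is small in terms of $B$, each of these four quantities changes by at most $\sigma^2$ for $t\le c_0\sigma^{-2}$. We shall use only the weaker bounds

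$$|M-M(0)|\le3\sigma,\quad|\mathcal E-\mathcal E(0)|\le3\sigma^2,\quad|P-P(0)|\le3\xi\sigma,\quad|\tilde H-\tilde H(0)|\le3\xi^2\sigma.\tag{19}$$

By (13), the first two bounds improve the last two inequalities in (18). Next, (8) and Lemma 2 give

$$\tilde H=2\big(|k|^2+(1-N)|z|^2+|z|^4\big)+O(\|r\|^2+\xi^5).$$

The other two bounds in (19) therefore yield

$$\operatorname{Im}(\bar Z_\xi Y_\xi)=\lambda+O(\delta),\qquad|Y_\xi|^2-|Z_\xi|^2+|Z_\xi|^4=\lambda^2+O(\delta).\tag{20}$$

For large $B$ and small $\delta_0$, this improves the first two inequalities in (18). Hence (18)–(20) hold on the whole time interval. So does (15), and (4) and (5) follow.

**Step 3: the limiting orbit.** For the solution of (6) with $b=0$, set $R=|Z|^2$ and $S=\operatorname{Re}(\bar Z\,dZ/d\tau)$. The energy and angular momentum integrals give

$$S^2=(1-R)(R^2-l^2),\qquad \frac{dR}{d\tau}=2S,\qquad \frac{d\arg Z}{d\tau}=\frac\lambda R.\tag{21}$$

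If $l=1$, then $R\equiv1$. Otherwise $R$ oscillates periodically between $1$ and $l$. The substitution $l/R=U=l\cos^2\varphi+\sin^2\varphi$ turns (21) into

$$|d\tau|=\frac{|d\varphi|}{\sqrt{U(1+U)}} .$$

The mean angular velocity is therefore $\operatorname{sgn}(\lambda)\nu(l)$.

By (20), the pair $(Z_\xi,Y_\xi)$ satisfies the first relation in (21) up to $O(\delta)$, and $|Z_\xi|$ is bounded below. The cubic in (21) has at most double zeros. So at every time $(Z_\xi,Y_\xi)$ lies within $O(\delta^{1/2})$ of a rotation of some point on the limiting orbit.

By (16) and Gronwall's inequality, it follows that rotated orbit with error $O(\delta^{1/2})$ for one period of $R$, or for unit time if $l=1$. This proves (a). Summing the increments of $\arg Z_\xi$ over successive periods proves (b). ∎

### 2.3. Effect of damping on the travelling pattern

Define

$$c(t)=2\sqrt{1-e^{-2\beta t}},\qquad N_*=\frac{\sqrt5-1}2 .$$

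The number $N_*$ is the positive zero of $\Lambda$.

**Theorem 2.** *Fix $\lambda\ne0$, $b>0$ and a small $\eta>0$. There is $\delta_0>0$ such that the following holds for data satisfying (3) with $\xi^{1/2}\le\delta\le\delta_0$. As long as $e^{-2\beta t}\ge N_*+\eta$, the laws (4) and (5) hold, together with the following.*

*(a) The depth and the speed satisfy*
$$A^2\asymp\frac{\xi^3}{\xi+c(t)},\qquad\Big|\frac{dX}{dt}\Big|\asymp\xi+c(t),\qquad\|\psi_x\|_{L^2}\lesssim A .$$

*(b) For any $t_1<t_2$ in this range,*
$$X(t_2)-X(t_1)=-\operatorname{sgn}(f_0)\int_{t_1}^{t_2}c\,dt+O\Big(1+\xi^2\int_{t_1}^{t_2}\frac{dt}c\Big).$$

*(c) For each fixed $T$ and $\tau\le T$, we have $Ae^{-iqX}=4\xi\big(Z(\tau)+O_T(\delta)\big)$, where $Z$ solves (6).*

For $t\gg1/\xi$ we have $c\gg\xi$, so the mean speed is $c(t)$ to leading order. Over the damping time, the speed grows from order $\xi$ to order one, while the depth falls from order $\xi$ to order $\xi^{3/2}$.

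*Proof.* **Step 1: a bound for (6).** In this step a dot denotes $d/d\tau$. Put $\mu=b\tau-1$ and

$$E_0=|\dot Z|^2+\mu|Z|^2+|Z|^4 .$$

Then $\dot E_0=b|Z|^2\le b(E_0+1)$, so $Z$ is global. With $S=\operatorname{Re}(\bar Z\dot Z)$, direct differentiation gives, for $\mu>0$,

$$\frac d{d\tau}\Big(\frac{E_0}{\mu^{1/2}}+\frac{bS}{2\mu^{3/2}}\Big)=-\frac{3b|Z|^4}{2\mu^{3/2}}-\frac{3b^2S}{4\mu^{5/2}} .$$

Since $|S|\le E_0/(2\mu^{1/2})$, Gronwall's inequality bounds $E_0/\mu^{1/2}$ for large $\tau$. Hence

$$\sup_{\tau\ge0}\Big((1+\tau)^{1/2}|Z|^2+(1+\tau)^{-1/2}|\dot Z|^2\Big)<\infty.\tag{22}$$

**Step 2: higher modes and angular momentum.** Apply Lemma 1 with $D=4$ and $I=[N_*+\eta/2,\,1.1]$. Put

$$\omega=(\xi^2+\gamma s)^{1/2}\asymp\xi+c(t),\qquad\hat\rho=(\xi^3/\omega)^{1/2},$$

so that $\xi^{3/2}\lesssim\hat\rho\le\xi$. Work up to the first time at which one of the bounds

$$\omega|z|^2+|k|^2/\omega\le B\xi^3,\qquad\|r\|\le\xi^2,\qquad|M-M(0)|\le\xi^3\tag{23}$$

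becomes an equality. We choose $B$ large, then $T$ large, then $\delta_0$ small. Implied constants may depend on $B$ unless we say otherwise.

Under (23) we have $\rho\lesssim\hat\rho$ and $|k|\lesssim\omega\hat\rho$. Since $ds=2\omega\,d\omega/\gamma$ and $\gamma\asymp\xi^3$, integration over the whole time range gives

$$\int\gamma\,ds\lesssim1,\qquad\int\hat\rho^2ds\lesssim1,\qquad\int\hat\rho^3ds\lesssim\xi^{3/2},\qquad\int\hat\rho^4ds\lesssim\xi^3\log\frac1\xi.\tag{24}$$

The linear part of the $r$-equation preserves $\|r\|$. So (12), (24) and Gronwall's inequality give

$$\|r\|\lesssim\sigma+\xi^3\log(1/\xi)\lesssim\sigma .$$

Also, (12) gives $|e_1|+|e_2|\lesssim\xi^2\hat\rho^2$. The function $G$ is invariant under a common rotation of $z$ and $k$, so only $e_1$ and $e_2$ contribute to $J'$. Thus $|J'|\lesssim\xi^2\hat\rho^3$. Using (24) and the conservation of $Q$, we obtain

$$|J-J(0)|+|M-M(0)|\lesssim\xi^{7/2}.\tag{25}$$

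This improves the last two bounds in (23), and it gives (15). By (25), we may also replace $M$ by $M(0)$ in the first two equations of (11) without changing the bound on $e_1$ and $e_2$.

**Step 3: the adiabatic invariant.** For $s\le s_0:=T/\xi$, equation (16) and Gronwall's inequality give

$$(Z_\xi,Y_\xi)=(Z,dZ/d\tau)+O_T(\delta).$$

By (22), the first expression in (23) is then at most $C_0\xi^3$, with $C_0$ independent of $B$ and $T$.

For $s\ge s_0$, define

$$\Omega=(1-gM(0))^{1/2},\qquad E=|k|^2+\Omega^2|z|^2+\tfrac12G,\qquad S_1=\operatorname{Re}(\bar zk),\qquad \alpha=\frac{\Omega'}{\Omega^2}=\frac{\gamma gM(0)}{\Omega^3}.$$

For large $T$ we have $\Omega\asymp\omega$, with constants independent of $B$ and $T$. The function $\alpha$ is positive and decreasing. From (11),

$$E'=2\Omega\Omega'|z|^2+O(\gamma\hat\rho^4+\Omega\xi^2\hat\rho^3),\qquad S_1'=|k|^2-\Omega^2|z|^2+O(\hat\rho^4+\xi^2\hat\rho^3).$$

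The leading terms cancel in the combination

$$\Big(\frac E\Omega+\alpha S_1\Big)'=\alpha'S_1+O(\alpha\hat\rho^4+\xi^2\hat\rho^3).\tag{26}$$

Now $|S_1|\lesssim\xi^3$ and $\Omega(s_0)\asymp\xi T^{1/2}$. Consequently

$$\int_{s_0}|\alpha'S_1|\,ds\lesssim\xi^3\alpha(s_0)\lesssim\xi^3T^{-3/2},\qquad\int_{s_0}\alpha\hat\rho^4ds\lesssim\xi^6\int_{\Omega(s_0)}^\infty\frac{d\Omega}{\Omega^4}\lesssim\xi^3T^{-3/2}.$$

The terms $G/\Omega$ and $\alpha S_1$ are themselves $O(\xi^3T^{-3/2})$. By (24) and (26), the action $\Omega|z|^2+|k|^2/\Omega$ therefore differs from its value at $s_0$ by

$$O\big(\xi^3T^{-3/2}+\xi^{7/2}\big).$$

With our order of choices, this improves the first bound in (23). Hence (23) holds throughout.

Now (15) gives (4) and (5). The lower bound $|z|\ge|J|/|k|\gtrsim\hat\rho$, together with (23) and (5), gives (a). Part (c) follows from (16).

**Step 4: the speed.** For $s\ge s_0$, write $z=z_++z_-$, where

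$$z_\pm=\tfrac12\big(z\mp i\operatorname{sgn}(\lambda)k/\Omega\big).$$

Then $|z_+|^2-|z_-|^2=|J|/\Omega$. So $|z_+|\gtrsim\hat\rho$ and $|z_-|<|z_+|$, and the continuous arguments of $z$ and $z_+$ can be chosen to differ by less than $\pi/2$. Equation (11) and the bound $\gamma\lesssim\xi^2\Omega$ give

$$z_+'=i\operatorname{sgn}(\lambda)\,\Omega z_++O(\hat\rho\,\xi^2/\Omega).$$

Therefore $(\arg z_+)'=\operatorname{sgn}(\lambda)\Omega+O(\xi^2/\Omega)$. Since $q^2\Omega^2=c^2+O(\xi^2)$, integration proves (b) for $s\ge s_0$. On $s\le s_0$, both the displacement and $\int c\,dt$ are $O(1)$, by (a). ∎

When $|\lambda|=1$ and $b$ is small, the acceleration is explicit from the start. The modulus $\varrho=|Z|$ moves in the potential

$$V=\tfrac12\varrho^{-2}-\tfrac12(1-b\tau)\varrho^2+\tfrac12\varrho^4 .$$

This potential has a nondegenerate minimum at $\varrho_*=u^{-1/2}$, where $u$ is the positive root of

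$$u^3+(1-b\tau)u=2.\tag{27}$$

The root increases with $\tau$, starting from $u=1$. Let $\mathcal F=\frac12(d(\varrho-\varrho_*)/d\tau)^2+V(\varrho)-V(\varrho_*)$. Initially $\mathcal F=O(b^2)$, and differentiation gives $|d\mathcal F/d\tau|\lesssim b^2\mathcal F^{1/2}+b\mathcal F$ while $\mathcal F$ is small. Hence $\varrho=\varrho_*+O(b)$ for bounded $b\tau$. By (5) and part (c), the speed is $2\xi\,(u+O(b)+O_b(\delta))$.

The threshold $N_*$ in Theorem 2 cannot be lowered. Let $t_*$ be defined by $e^{-2\beta t_*}=N_*$, so that $c(t_*)=\sqrt5-1$. Part (a), if it extended to $t_*$, would give $\|\psi_x\|_{L^2}=O(\xi^{3/2})$ there.

**Proposition 3.** *Under the hypotheses of Theorem 2, there is $c_1>0$ such that $\|\psi_x\|_{L^2}\ge c_1\xi$ at some time in $[t_*,t_*+1/\xi]$.*

*Proof.* Suppose not. We use the original coordinates of (7), on an $s$-interval of length $1/\xi$ starting at $s_*=q^2t_*$. There $\|w\|_{H^1}\lesssim c_1\xi$, and conservation of $Q$ gives $M=1+O(\xi^2)$. Hence $N=N_*+O(\xi^2)$ and $2\theta'=N_*+O(\xi^2)$, so

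$$d(s)=d(s_*)e^{-iN_*(s-s_*)}\big(1+O(\xi)\big).$$

The first harmonic obeys the first two equations of (10), with errors $O(c_1^2\xi^2+\xi^3)$. Since $1-N_*=N_*^2$, the combination $\zeta=k-iN_*z$ satisfies

$$\zeta'=-iN_*\zeta-\tfrac12(1+N_*)d+O(c_1^2\xi^2+\xi^3).$$

The forcing is resonant. Over the interval, $e^{iN_*s}\zeta$ changes by at least $|\lambda|\xi-O(c_1^2\xi+\xi^2)$. But $|\zeta|\lesssim c_1\xi$ throughout, which is a contradiction for small $c_1$ and $\xi$. ∎

## 3. Stability of the travelling pattern under noise

Theorems 1 and 2 already allow arbitrary perturbations of the datum satisfying (3). We now add noise to the undamped equation, as was done numerically in [12]. Consider the Itô equation

$$d\psi=i\big(\psi_{xx}+2|\psi|^2\psi-f_0e^{iqx}\bar\psi\big)dt+\kappa\,(dW_1+\psi\,dW_2).\tag{28}$$

Here $W_1$ and $W_2$ are independent Wiener processes with values in the periodic space $H^3$, and $\mathbb E\|W_i(1)\|_{H^3}^2\le1$. Either may vanish, so (28) covers additive and multiplicative noise separately or together.

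**Theorem 4.** *There are $\delta_0,c_0,C>0$, depending only on $\lambda$, with the following property. Assume (3), and let $t_0\le c_0\delta^{-2}\xi^{-4}$. With probability at least*

$$1-\frac{C\kappa^2t_0}{\delta^2\xi^4},$$

*the solution of (28) exists on $[0,t_0]$ and satisfies (4) and parts (a) and (b) of Theorem 1, with continuous $A$ and $X$.*

*Proof.* The coefficients of (28) are locally Lipschitz on $H^3$, so there is a unique local mild solution [16]. They grow at most linearly in $H^3$ while the $H^1$ norm is bounded. The solution therefore exists at least until one of the bounds (18) becomes an equality, and we stop it at that time. It is an $H^1$-valued semimartingale, so Itô's formula applies to smooth functions on $H^1$.

Regard $M$, $\mathcal E$, $P$, $\tilde H$, $z$ and $k$, defined in the new variables, as functions of $v$. Under (18) their second differentials are bounded. Their first differentials have sizes, respectively,

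$$O(1),\quad O(\sigma),\quad O(\xi),\quad O(\xi^2),\quad O(1),\quad O(1).$$

The increment of each function has three parts: the deterministic drift already estimated, an Itô correction $O(\kappa^2t_0)$, and a martingale.

We may assume that the Itô corrections are at most $\sigma^2$, since otherwise the stated probability is negative for large $C$. By Doob's inequality, outside an event of probability $O(\kappa^2t_0/\sigma^2)$, the six martingales stay below

$$\sigma,\quad\sigma^2,\quad\xi\sigma,\quad\xi^2\sigma,\quad\sigma,\quad\sigma$$

in modulus. On the remaining event (19) holds. Step 2 of the proof of Theorem 1 then shows that the stopping time exceeds $t_0$, and it gives (20). The first line of (14) gives (4).

On every interval of bounded length in $\tau$, the integral form of (16) acquires an additional error $O(\sigma/\xi^2)=O(\delta)$. Step 3 of that proof therefore applies unchanged. ∎

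## 4. Conclusion

The travelling state observed in [12] is a weak modulation of a plane wave near its instability threshold. The drive is off resonance, and its leading effect is to give the first harmonic an angular momentum. This prevents the breather from decaying and forces it to travel, with the inverse relation (5) between velocity and squared depth. Without damping, the mean speed is determined by (17), and the depth is asymptotically constant only at $|f_0|=8\xi^2$. Damping moves the background away from the threshold, so the modulation becomes an increasingly fast linear wave. The description ends when that wave resonates with the drive, at background intensity $(\sqrt5-1)/2$.

The results are asymptotic in $\xi$. We have not computed the constants, so we do not claim that they cover the particular value $\xi=0.1$. Perturbations of longer spatial period, noise that is white in space, damping with $0<\beta\ll\xi^3$, and the evolution after the resonance are not treated here.
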